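# Low-scale leptogenesis without on-shell right-handed neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that leptogenesis with right-handed neutrinos that are never produced on-shell can take place at temperatures below 1 TeV. We consider a complex scalar $\phi$ that decays into two lepton doublets and two Higgs doublets through virtual right-handed neutrinos. The direct CP asymmetry of this decay is bounded by the light neutrino masses, and requires $M_\phi\gtrsim5\times10^{11}$ GeV. We point out that the competing decay into a Higgs pair makes $\phi$–$\bar\phi$ oscillations CP violating, and we derive the resulting lepton number per decay in closed form. It is not bounded by the neutrino masses and does not decrease with the right-handed neutrino mass, and its maximum for a symmetric initial population is $0.30$. We then present a model in which softly broken lepton number protects both the neutrino masses and the scalar mass splitting. The observed baryon asymmetry is reproduced by a thermal relic with $M_\phi=30$ TeV in a Universe never hotter than 10 TeV, or by a scalar that reheats the Universe to 1 TeV.

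## 1 Introduction

Leptogenesis ties the baryon asymmetry of the Universe to the origin of neutrino masses [1]. The heavy Majorana neutrinos of the seesaw mechanism decay out of equilibrium with CP-violating rates, and sphalerons turn part of the resulting lepton asymmetry into baryons [2]. For a hierarchical spectrum the CP asymmetry is bounded by the light neutrino masses [3], which pushes the mechanism to very high energies.

The heavy neutrinos need not be produced, however. Cléry, Ibarra and Yonar [4] recently considered a scalar $\phi$, lighter than the right-handed neutrinos, which decays as $\phi\to LHLH$ through their virtual exchange. For a scalar coupled to the lightest state of a hierarchical spectrum, of mass $M_1$, they obtained

$$
|\epsilon_{\rm dir}|\lesssim\frac{3}{320\pi}\,\frac{M_\phi^2}{M_1^2}\,\frac{M_1(m_3-m_1)}{v^2}. \tag{1.1}
$$

With perturbative couplings, both of their cosmological realizations require $M_\phi\gtrsim5\times10^{11}$ GeV and temperatures of about $10^8$ GeV or more (see their Eqs. (3.28), (3.29), (4.18) and (4.19)). The same decay had been studied in supersymmetry by Allahverdi and Mazumdar [5], whose examples have $M_\phi\geq10^{11}$ GeV and reheating temperatures of at least $10^6$ GeV. Other scenarios with purely virtual heavy states are given in Refs. [6, 7].

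In this paper, we show that the Lagrangian of Ref. [4] contains a second and much larger source of CP violation when $\phi$ is complex. Both $\phi$ and $\bar\phi$ can decay into $HH^\dagger$, which gives an absorptive part to their mixing. One of them then survives longer than the other, and the four-body decay passes the excess on to the leptons. The Weinberg operator plays no role in the absorptive part, so Eq. (1.1) does not apply. As a result, the scalar mass can be lowered by seven orders of magnitude and the decay temperature by five, without tuning the new couplings against their radiative corrections.

Several of our ingredients are known. CP violation from the mixing of unstable particles underlies resonant [8] and soft [9] leptogenesis. Our kinetic treatment is closest to that of Ipek and March-Russell [10], who studied oscillating pseudo-Dirac fermions. A small $\phi^2$ term has been used in Affleck–Dine scenarios [11, 12], where CP is broken by the initial phase of a condensate. Heavy singlets with small induced expectation values were used for inverse-seesaw leptogenesis in Ref. [13], and baryogenesis from the late decay of a frozen-out relic was developed in Ref. [14]. What we add is the mixing asymmetry of the off-shell scenario, its sharp maximum, and a renormalizable low-scale model that needs neither on-shell heavy fermions nor a condensate.

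Section 2 derives the CP asymmetry, and Section 3 introduces the model with softly broken lepton number. We compute the baryon asymmetry for a scalar that reheats the Universe in Section 4, and for a thermal relic in Section 5. We conclude in Section 6. Appendix A contains the calculation of the rates and of the time-integrated asymmetry.

## 2 CP asymmetry from the decay of an oscillating scalar

We add to the Standard Model (SM) right-handed neutrinos $N_i$ and a complex singlet $\phi$, with the interactions of Ref. [4],

$$
-\mathcal L\supset\frac12(M+y\phi)_{ij}\,\overline{N_i^c}N_j+(Y_\nu)_{\ell i}\,\overline L_\ell\tilde HN_i+{\rm h.c.} \tag{2.1}
$$

The field $\phi$ is measured from the minimum of the potential, whose relevant terms are

$$
V\supset M_\phi^2|\phi|^2+\lambda|\phi|^2|H|^2+\Big(\frac12b\,\phi^2+\mu\,\phi|H|^2+{\rm h.c.}\Big). \tag{2.2}
$$

We take the $N_i$ much heavier than $M_\phi$ and than the temperature, and we treat the SM particles as massless. Integrating out the $N_i$ gives

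$$
\mathcal L_{\rm eff}=\frac12(\kappa+c\,\phi)_{\ell\ell'}(\overline L_\ell\tilde H)(\tilde H^TL^c_{\ell'})+{\rm h.c.}, \tag{2.3}
$$

where $\kappa=Y_\nu M^{-1}Y_\nu^T$ and $c=-Y_\nu M^{-1}yM^{-1}Y_\nu^T$. The first term gives the neutrino masses $m_\nu=-v^2\kappa$, with $v=174$ GeV. The second induces $\phi\to LHLH$ and $\bar\phi\to\overline LH^\dagger\overline LH^\dagger$. In addition, $\mu$ allows both $\phi$ and $\bar\phi$ to decay into $HH^\dagger$. The four-body and two-body rates are (see Appendix A)

$$
\Gamma_L=\frac{{\rm Tr}(c^\dagger c)\,M_\phi^5}{98304\,\pi^5},\qquad \Gamma_H=\frac{|\mu|^2}{8\pi M_\phi}. \tag{2.4}
$$

The two-body channel was not included in Ref. [4], but it is generated by the couplings in Eq. (2.1). If $\phi$ couples only to $N_1$, the one-loop contribution to $\mu$ would by itself give

$$
\frac{\Gamma_H}{\Gamma_L}=192\left(\frac{M_1}{M_\phi}\right)^6\ln^2\frac{M_1^2}{Q^2}, \tag{2.5}
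$$

where $Q$ is the renormalization scale. This channel therefore dominates unless $\mu$ is tuned, or is protected by a symmetry such as supersymmetry [5] or the lepton number of Section 3. We keep it, and use it as the source of the asymmetry.

For $|b|\ll M_\phi^2$, the two real components of $\phi$ are split by $\Delta M=|b|/M_\phi$. The phase $\alpha\equiv\arg(b/\mu^2)$ cannot be removed, and we choose $\mu>0$. In the basis $(\phi,\bar\phi)$ the mass and decay matrices read

$$
\hat M=\begin{pmatrix}M_\phi&\frac12\Delta Me^{-i\alpha}\\ \frac12\Delta Me^{i\alpha}&M_\phi\end{pmatrix},\qquad
\hat\Gamma=\begin{pmatrix}\Gamma&\Gamma_H\\ \Gamma_H&\Gamma\end{pmatrix}, \tag{2.6}
$$

with $\Gamma\equiv\Gamma_L+\Gamma_H$. Only $HH^\dagger$ is a common final state, so only $\Gamma_H$ appears off the diagonal.

As for neutral mesons, the density matrix obeys the Weisskopf–Wigner equation $d\rho/d\tau=-i[\hat M,\rho]-\frac12\{\hat\Gamma,\rho\}$ in the proper time $\tau$. The corrections are of order $\Delta M/M_\phi$ and $\Gamma/M_\phi$. We write $\rho=\frac12(n+\mathbf P\cdot\boldsymbol\sigma)$, so that $n$ counts all scalars and $P_z$ is the excess of $\phi$ over $\bar\phi$. Then

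$$
\frac{dn}{d\tau}=-\Gamma n-\Gamma_HP_x,\qquad
\frac{d\mathbf P}{d\tau}=\boldsymbol\omega\times\mathbf P-\Gamma\,\mathbf P-\Gamma_Hn\,\mathbf e_x, \tag{2.7}
$$

with $\boldsymbol\omega=\Delta M(\cos\alpha,\sin\alpha,0)$.

Each four-body decay releases two leptons or two antileptons. The net lepton number produced per scalar is thus

$$
\epsilon\equiv\frac{2\Gamma_L}{n(0)}\int_0^\infty P_z\,d\tau , \tag{2.8}
$$

which should be compared with $2\epsilon_{\rm dir}$. For a symmetric incoherent population, $\mathbf P(0)=0$, we obtain (see Appendix A)

$$
\epsilon=\frac{2r(1-r)\,x\sin\alpha}{1-r^2+x^2(1-r^2\cos^2\alpha)},\qquad r\equiv\frac{\Gamma_H}{\Gamma},\quad x\equiv\frac{\Delta M}{\Gamma}. \tag{2.9}
$$

For $r\ll1$, $\epsilon/2$ reduces to $rx\sin\alpha/(1+x^2)$. This is the form found for fermions in Ref. [10], where the off-diagonal width is denoted $2r\Gamma$.

Let us now maximize Eq. (2.9). Since $1-r^2\cos^2\alpha\geq\sin^2\alpha$, the denominator is at least $1-r^2+x^2\sin^2\alpha\geq2x|\sin\alpha|\sqrt{1-r^2}$. Hence

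$$
|\epsilon|\leq r\sqrt{\frac{1-r}{1+r}}\leq\left(\frac{\sqrt5-1}{2}\right)^{5/2}\simeq0.30 . \tag{2.10}
$$

The first inequality is saturated for $\alpha=\pm\pi/2$ and $x^2=1-r^2$. For the second, the derivative of $\ln[r^2(1-r)/(1+r)]$ vanishes only at $r^2+r=1$, where the function inside the logarithm equals $r^5$. The parameters $b$, $\mu$ and $c$ are independent, so the maximum is attained.

Further decay channels with zero lepton number cannot raise this maximum. They add equally to the two diagonal entries of $\hat\Gamma$, and at most as much to the modulus of the off-diagonal one. Equation (2.9) then holds with $r=|\hat\Gamma_{12}|/\Gamma$ and $\alpha=\arg(\hat M_{21}/\hat\Gamma_{21})$, with the factor $1-r$ replaced by $\Gamma_L/\Gamma\leq1-r$.

Equation (2.10) replaces Eq. (1.1), and it contains neither $m_\nu$ nor $M_\phi/M_1$. The reason is that the rescattering $HH^\dagger\to LHLH$, which supplies the absorptive phase, is mediated by the second scalar instead of a heavy neutrino. We will not need to sit on the resonance. For $x\gg1$ and $r\ll1$,

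$$
\epsilon\simeq\frac{2\Gamma_H}{\Delta M}\sin\alpha=\frac{\mu^2}{4\pi|b|}\sin\alpha , \tag{2.11}
$$

which is independent of all the neutrino couplings.

## 3 A model with softly broken lepton number

A sizable asymmetry requires $b$ and $\mu$ to be small. Both break the same symmetry as the Majorana neutrino masses, so all three can be small for one reason.

We use the field content of the inverse seesaw [15]. There are three right-handed singlets $N_a$ with $L=1$, three singlets $S_a$ with $L=-1$, and a scalar $\Phi$ with $L=2$. The fermion couplings are a special case of Eq. (2.1),

$$
-\mathcal L\supset M_N\overline{N_a^c}S_a+\frac12y_{ab}\,\Phi\,\overline{S_a^c}S_b+h\,\overline L_a\tilde HN_a+{\rm h.c.}, \tag{3.1}
$$

with $M_N$ and $h$ taken flavor universal for simplicity. A coupling $\Phi^*\overline{N^c}N$ is allowed, but it is not generated by the running and does not change $c$ at tree level, so we omit it. Lepton number is broken only by two soft terms in the potential,

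$$
V\supset m^2|\Phi|^2+\lambda_\phi|\Phi|^4+\lambda|\Phi|^2|H|^2+\Big(t\,\Phi+\frac12b_0\Phi^2+{\rm h.c.}\Big), \tag{3.2}
$$

with $m^2>0$. The tadpole induces an expectation value $\delta\simeq-t^*/m^2$, which we make real and positive. Setting $\Phi=\delta+\phi$ gives $M_\phi\simeq m$ and

$$
\mu=\lambda\delta,\qquad b=b_0+2\lambda_\phi\delta^2,\qquad c=-\frac{h^2}{M_N^2}\,y,\qquad m_\nu=-v^2c\,\delta . \tag{3.3}
$$

Any neutrino mass matrix is reproduced by choosing $y\propto m_\nu$. With $\bar m^2\equiv\sum_im_i^2$, the rates become

$$
\Gamma_L=\frac{\bar m^2M_\phi^5}{98304\,\pi^5v^4\delta^2},\qquad \Gamma_H=\frac{\lambda^2\delta^2}{8\pi M_\phi}. \tag{3.4}
$$

Their product does not depend on $\delta$ or on the heavy fermions. The Hubble rate during radiation domination is $\mathcal H(T)=\pi\sqrt{g_*/90}\,T^2/M_P$, with $g_*=106.75$ and $M_P=2.435\times10^{18}$ GeV. In terms of it,

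$$
\frac{\sqrt{\Gamma_L\Gamma_H}}{\mathcal H(M_\phi)}\simeq0.043\,\lambda\left(\frac{\bar m}{0.05\ {\rm eV}}\right). \tag{3.5}
$$

When the two rates are comparable, the measured neutrino masses thus imply that $\phi$ decays out of equilibrium, whatever its mass.

This structure is radiatively stable. The soft parameters $t$ and $b_0$ are renormalized multiplicatively, and they require no counterterm for $\Phi|H|^2$. Loops can affect $\mu$ and the $\delta$-dependent part of $b$ only through operators that conserve lepton number. Up to logarithms and factors of order one, the corrections are

$$
\Delta\lambda\sim\frac{y^2h^2}{8\pi^2},\qquad \Delta\lambda_\phi\sim\frac{y^4+\lambda^2}{8\pi^2},\qquad \Delta m^2\sim\frac{y^2M_N^2}{8\pi^2}. \tag{3.6}
$$

In particular, the large contribution in Eq. (2.5) is absent. No cancellation is needed as long as $\lambda$, $\lambda_\phi$ and $m^2$ exceed these values and $|b|\gtrsim\lambda_\phi\delta^2$.

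The symmetry also controls the channels left out in Section 2. The decays $\phi\to LH\overline LH^\dagger$ and $\bar\phi\to LHLH$ violate $L$ by two and four units, and their amplitudes carry extra powers of $\delta/M_\phi$ or $\delta/M_N$. Emission of SM particles gives ordinary radiative corrections to $\Gamma_L$ and $\Gamma_H$.

Table 1 lists the two parameter points used below. Both satisfy all the stability conditions.

| | Reheating | Thermal relic |
|---|---|---|
| $M_\phi$ [GeV] | $10^6$ | $3\times10^4$ |
| $M_N$ [GeV] | $10^7$ | $5\times10^5$ |
| $\sqrt{{\rm Tr}\,y^\dagger y}$ | $7.3\times10^{-3}$ | $5.7\times10^{-2}$ |
| $\lambda$ | $7\times10^{-6}$ | $2\times10^{-3}$ |
| $\lambda_\phi$ | $10^{-9}$ | $10^{-6}$ |
| $\delta$ [GeV] | $250$ | $0.08$ |
| $\lvert b\rvert$ [GeV$^2$] | $0.73$ | $1.8\times10^{-6}$ |
| $\Gamma_L$ [GeV] | $1.45\times10^{-12}$ | $3.44\times10^{-13}$ |
| $\Gamma_H$ [GeV] | $1.22\times10^{-13}$ | $3.40\times10^{-14}$ |
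| $x$ | $4.6\times10^5$ | $159$ |
| $\epsilon$ | $-3.1\times10^{-7}$ | $-1.03\times10^{-3}$ |
| $T_{\rm RH}$ or $T_D$ [GeV] | $1060$ | $520$ |
| $n/s$ | $7.9\times10^{-4}$ | $2.4\times10^{-7}$ |
| $Y_B$ | $8.7\times10^{-11}$ | $8.7\times10^{-11}$ |

**Table 1.** Two points that reproduce the observed asymmetry, for $h=0.3$, $\alpha=-\pi/2$ and $\bar m=0.05$ eV. The last seven rows follow from Eqs. (2.9), (3.4), (4.2), (5.2) and (5.3).

## 4 Baryon asymmetry from reheating

We first suppose that non-relativistic $\phi$ particles dominate the energy density before they decay. They could be the quanta of an inflaton oscillating in the quadratic part of its potential, or a long-lived relic. We do not specify the earlier history, and we assume that from some time with $\mathcal H\gg\Gamma$ onward

$$
n\langle\sigma v\rangle\ll\mathcal H,\qquad \lambda_\phi\frac{n}{M_\phi}\ll|b|,\qquad y^2\frac{n}{M_\phi}\ll M_N^2 . \tag{4.1}
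$$

Here $n$ is the number density, and $\langle\sigma v\rangle\simeq\lambda^2/(16\pi M_\phi^2)$ is the cross section for $\phi\bar\phi\to HH^\dagger$. These conditions ensure that annihilations are negligible, that self-interactions do not disturb the oscillations, and that the heavy fermion masses stay constant.

Equation (2.7) then applies. For an incoherent population the asymmetry is given by Eq. (2.9). For a condensate along the heavier or the lighter mass eigenstate it is multiplied by $1\mp r\cos\alpha$, as shown in Appendix A. A misaligned condensate would add the known Affleck–Dine contribution [11], on which we do not rely.

In the sudden-decay approximation $n/s=3T_{\rm RH}/(4M_\phi)$, where $\mathcal H(T_{\rm RH})=\Gamma$. Sphalerons give $Y_B=\frac{28}{79}Y_{B-L}$ [16], so that

$$
Y_B\simeq-\frac{28}{79}\,\epsilon\,\frac{3T_{\rm RH}}{4M_\phi}. \tag{4.2}
$$

Washout is negligible. Inverse decays are suppressed by $e^{-M_\phi/T}$, and the scatterings induced by $\kappa$ have a rate below $\bar m^2T^3/v^4$, which is less than $\mathcal H\times T/(10^{11}\,{\rm GeV})$. The observed value $Y_B=8.7\times10^{-11}$ is obtained for $\epsilon<0$ and

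$$
T_{\rm RH}\simeq3.3\times10^{-10}\,\frac{M_\phi}{|\epsilon|}. \tag{4.3}
$$

In Ref. [4] the asymmetry is itself proportional to $M_\phi$, and this relation becomes $T_{\rm RH}\simeq9\times10^7\,{\rm GeV}\,(M_1/M_\phi)$. Here $T_{\rm RH}$ can be lowered until it meets the electroweak scale. The crossover occurs at $T\simeq160$ GeV and sphalerons decouple at $132$ GeV [17], so $T_{\rm RH}\gtrsim500$ GeV suffices for nearly all decays to occur earlier.

The first column of Table 1 gives an example with $T_{\rm RH}\simeq1$ TeV. The conditions (4.1) hold there for $\mathcal H\lesssim10^3\,\Gamma$, and during this period the temperature stays below $10^{-3}M_N$.

## 5 Baryon asymmetry from a thermal relic

We now turn to a scenario that does not depend on the initial abundance of $\phi$. The Higgs portal brings the scalar into equilibrium, after which it freezes out and decays late.

Let $Y_\phi$ and $\mathbf P$ be normalized to the entropy density, and let $Y_\Delta$ be the $L-B$ yield of the SM plasma. Elastic scatterings through $\lambda$ do not distinguish $\phi$ from $\bar\phi$, and hence do not damp the oscillations [18]. Adding inverse decays and annihilations to Eq. (2.7), as in Refs. [10, 18], gives for non-relativistic scalars

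$$
\begin{aligned}
\dot Y_\phi&=-\Gamma(Y_\phi-Y_{\rm eq})-\Gamma_HP_x-\tfrac12s\langle\sigma v\rangle\big(Y_\phi^2+\mathbf P_\perp^2-P_z^2-Y_{\rm eq}^2\big),\\
\dot{\mathbf P}&=\boldsymbol\omega\times\mathbf P-\Gamma\,\mathbf P-\Gamma_H(Y_\phi-Y_{\rm eq})\,\mathbf e_x-s\langle\sigma v\rangle Y_\phi\,\mathbf P_\perp,\\
\dot Y_\Delta&=2\Gamma_LP_z .
\end{aligned} \tag{5.1}
$$

Here $\mathbf P_\perp=(P_x,P_y,0)$, and $Y_{\rm eq}$ counts both $\phi$ and $\bar\phi$. We have dropped the washout terms, whose size we check below. The source of $\mathbf P$ vanishes in equilibrium, as it must.

We define the decay temperature by $\mathcal H(T_D)=\Gamma$, and we take it well below the freeze-out temperature $T_{\rm FO}=M_\phi/z_{\rm FO}$. The evolution then splits into two stages. In the first, decays are negligible, $\mathbf P$ remains zero, and the standard freeze-out solution [19] gives

$$
Y_{\rm FO}\simeq\frac{2z_{\rm FO}}{\Lambda},\qquad
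\Lambda\equiv\frac{s\langle\sigma v\rangle}{\mathcal H}\bigg|_{T=M_\phi}\simeq0.272\,\frac{\lambda^2M_P}{M_\phi}, \tag{5.2}
$$

where $z_{\rm FO}\simeq\ln A-\frac12\ln\ln A$ and $A=0.145\,\Lambda/g_*$. In the second stage Eq. (5.1) reduces to Eq. (2.7), and therefore

$$
Y_B\simeq-\frac{28}{79}\,\epsilon\,Y_{\rm FO}. \tag{5.3}
$$

For $x\gg1$ and $r\ll1$ we can insert Eqs. (2.11) and (3.3). The portal coupling cancels between the asymmetry and the abundance, leaving

$$
Y_B\simeq-0.21\,z_{\rm FO}\,\sin\alpha\;\frac{\delta^2}{|b|}\,\frac{M_\phi}{M_P}. \tag{5.4}
$$

The heavy fermions enter only through the requirement that $\phi$ decays in time.

The second column of Table 1 realizes this scenario with $M_\phi=30$ TeV. There $\Lambda\simeq8.8\times10^7$ and $z_{\rm FO}\simeq10.5$, so that $T_{\rm FO}\simeq2.9$ TeV, while $T_D\simeq520$ GeV. For the same masses, Eq. (1.1) gives $|\epsilon_{\rm dir}|\lesssim10^{-14}$, to be compared with $|\epsilon|\simeq10^{-3}$.

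Let us verify the assumptions at this point. We take a maximal temperature of 10 TeV, at which the annihilation rate exceeds $\mathcal H$ by more than three orders of magnitude. The scalar therefore thermalizes. On the other hand $M_N/T\geq50$, and the yield of heavy neutrinos never exceeds about $10^{-21}$. The scalar would dominate the energy density only at $T=\frac43M_\phi Y_{\rm FO}\simeq10$ MeV, long after it has decayed, so there is no dilution. The fraction of scalars that survives to the crossover is $\exp[-\frac12(T_D/160\,{\rm GeV})^2]\simeq0.5\%$.

The washout rate from inverse decays, of order $\Gamma_LsY_{\rm eq}/T^3$, is below $10^{-3}\,\mathcal H$ at freeze-out and falls exponentially afterwards. The washout induced by $\kappa$ is negligible, as in Section 4. The self-coupling is harmless, since $\lambda_\phi n/M_\phi\simeq0.03\,|b|$ at $T_D$. Finally, loops generate interactions that do distinguish $\phi$ from $\bar\phi$, with coefficient $C\sim y^2h^2/(16\pi^2M_N^2)$. Their damping rate $C^2T_D^5\sim10^{-21}$ GeV is far below $\Gamma$.

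The two stages overlap to some extent, and the plasma enhances the four-body rate by the relative amount $32\pi^2T^2/M_\phi^2$ (see Appendix A). Neither effect endangers the result. At our point $\Delta M$ is much larger than $\Gamma$, $\mathcal H$ and $s\langle\sigma v\rangle Y_\phi$ for $T\lesssim T_{\rm FO}/2$. Up to rapidly oscillating terms, the second of Eqs. (5.1) is then solved by

$$
P_z=\frac{\Gamma_H\sin\alpha}{\Delta M}\,(Y_\phi-Y_{\rm eq}), \tag{5.5}
$$

irrespective of the annihilations and of any slow variation of $\Gamma_L$.

For $\alpha=\pm\pi/2$ the remaining components are of order $\Delta M^{-2}$. Hence $Y_\phi$ obeys the ordinary Boltzmann equation of a relic that annihilates and decays, and each net decay contributes at least $|\epsilon|$, always with the same sign. Decays lower $Y_\phi$ and so reduce the number of annihilations. The yield of scalars that decay is therefore at least $Y_{\rm FO}$, and Eq. (5.3) is conservative. The excess is governed by $T_D/T_{\rm FO}\simeq0.18$ and by the thermal correction, which is about $10\%$ at $T_D$, and we estimate it to be within a factor of two. It is compensated by raising $|b|$, since $Y_B\propto1/|b|$ while $Y_\phi$ does not depend on $b$.

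We can also estimate how far the mass can be lowered in this regime. For $r\ll1$, Eqs. (2.10) and (3.5) give $|\epsilon|\leq r\simeq(0.043\,\lambda)^2(M_\phi/T_D)^4$. Inserting this in Eq. (5.3), with $z_{\rm FO}\simeq10$, we find

$$
M_\phi\gtrsim12\ {\rm TeV}\left(\frac{T_D}{500\ {\rm GeV}}\right)^{4/5}. \tag{5.6}
$$

This limit is only indicative, because the two stages merge as it is approached. Lighter scalars would require the full thermal rates.

## 6 Conclusions

We have shown that leptogenesis without on-shell right-handed neutrinos is not confined to high energies. For a complex scalar, the decay into a Higgs pair makes the particle–antiparticle oscillations CP violating, and the four-body decay turns the resulting excess into lepton number. The asymmetry per decay, Eq. (2.9), is not limited by the light neutrino masses or by the hierarchy between the scalar and the heavy neutrinos. It can reach $0.30$.

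We then constructed a model in which softly broken lepton number keeps the neutrino masses, the scalar mass splitting and the two-body width small. The observed asymmetry is obtained from a thermal relic of 30 TeV that decays at about 500 GeV, or from a scalar of $10^6$ GeV that reheats the Universe to 1 TeV. The direct asymmetry of Ref. [4] requires $M_\phi\gtrsim5\times10^{11}$ GeV and $T\gtrsim10^8$ GeV.

The mechanism needs both components of $\phi$, so it does not apply to a single real scalar. The value of $b$ is radiatively stable but is not predicted, and the model does not address the electroweak hierarchy. Our cosmological yields rest on the standard analytic approximations, and we have not embedded the reheating scenario in a model of inflation.

## A Decay rates and CP asymmetry

From Eq. (2.3), the amplitude for $\phi\to L_\ell^{a_1}(p_1)L_{\ell'}^{a_2}(p_2)H^{a_3}(p_3)H^{a_4}(p_4)$ is, up to a phase,

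$$
\mathcal M=c_{\ell\ell'}\,(\varepsilon_{a_1a_3}\varepsilon_{a_2a_4}+\varepsilon_{a_1a_4}\varepsilon_{a_2a_3})\,\bar u(p_1)P_R\,v(p_2), \tag{A.1}
$$

where the $a_k$ are $SU(2)_L$ indices and $\varepsilon$ is the antisymmetric tensor. The spin sum gives $s_{12}=(p_1+p_2)^2$ and the isospin sum gives $4+4+2\cdot2=12$. Thus $\sum|\mathcal M|^2=12\,s_{12}{\rm Tr}(c^\dagger c)$.

The massless phase-space volumes are $\Omega_3=M_\phi^2/(256\pi^3)$ and $\Omega_4=M_\phi^4/(24576\pi^5)$. Since $\sum_{i<j}s_{ij}=M_\phi^2$, permutation symmetry fixes the average of $s_{12}$ to $M_\phi^2/3$ for three bodies and $M_\phi^2/6$ for four. With a factor $1/4$ for the two pairs of identical particles,

$$
\Gamma_L=\frac{1}{2M_\phi}\,\frac{12}{4}\,{\rm Tr}(c^\dagger c)\,\frac{M_\phi^2}{6}\,\Omega_4=\frac{{\rm Tr}(c^\dagger c)M_\phi^5}{98304\,\pi^5}. \tag{A.2}
$$

Each real component of $\phi$ decays into $LHLH$ with half this rate, which is the coefficient quoted in Ref. [4].

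For $T\ll M_\phi$, the leading thermal correction comes from the stimulated emission or the absorption of one soft Higgs boson. For either Higgs leg, this replaces the phase-space integral by $2\int\frac{d^3k}{(2\pi)^32k}\,n_B(k)=T^2/12$, where $n_B$ is the Bose distribution. Therefore

$$
\Delta\Gamma_L=\frac{1}{2M_\phi}\,\frac{12}{4}\,{\rm Tr}(c^\dagger c)\,\frac{2T^2}{12}\,\frac{M_\phi^2}{3}\,\Omega_3=32\pi^2\frac{T^2}{M_\phi^2}\,\Gamma_L . \tag{A.3}
$$

The amplitudes for $\phi$ and $\bar\phi$ to decay into either component of $HH^\dagger$ are $-\mu$ and $-\mu^*$. This gives $\Gamma_H=2|\mu|^2/(16\pi M_\phi)$ and $\hat\Gamma_{21}=\mu^2/(8\pi M_\phi)$. The $b$ term gives $\hat M_{21}=b/(2M_\phi)$, and Eq. (2.6) follows. In the same way, the annihilation cross section at threshold is $\sigma v=2\lambda^2/(32\pi M_\phi^2)$.

To obtain Eq. (2.5), note that in a background of $\phi$ and $H$ the squared mass of $N_1$ is $X+2(Y_\nu^\dagger Y_\nu)_{11}|H|^2+\dots$, with $X=|M_1+y_{11}\phi|^2$. The one-loop effective potential [20] then contains

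$$
\Delta V=-\frac{(Y_\nu^\dagger Y_\nu)_{11}}{8\pi^2}\,|H|^2\,X\Big(\ln\frac{X}{Q^2}-1\Big). \tag{A.4}
$$

The term linear in $\phi$ gives $\Delta\mu=-y_{11}M_1(Y_\nu^\dagger Y_\nu)_{11}\ln(M_1^2/Q^2)/(8\pi^2)$. Inserting this in Eq. (2.4), together with ${\rm Tr}(c^\dagger c)=|y_{11}|^2(Y_\nu^\dagger Y_\nu)_{11}^2/M_1^4$, yields Eq. (2.5).

We finally compute the integral in Eq. (2.8). For constant $w_0$ and $\mathbf w$, Eq. (2.7) implies

$$
\frac{d}{d\tau}(w_0n+\mathbf w\cdot\mathbf P)=-n\,(\Gamma w_0+\Gamma_Hw_x)-\mathbf P\cdot(\Gamma\mathbf w+\boldsymbol\omega\times\mathbf w+\Gamma_Hw_0\,\mathbf e_x). \tag{A.5}
$$

The right-hand side equals $-2\Gamma_LP_z$ if

$$
\begin{aligned}
w_0+rw_x&=0, & w_x+x\sin\alpha\,w_z+rw_0&=0,\\
w_y-x\cos\alpha\,w_z&=0, & w_z+x\cos\alpha\,w_y-x\sin\alpha\,w_x&=2\Gamma_L/\Gamma .
\end{aligned} \tag{A.6}
$$

Defining $D=1-r^2+x^2(1-r^2\cos^2\alpha)$, the solution is

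$$
(w_0,w_x,w_y,w_z)=\frac{2\Gamma_L}{\Gamma D}\Big(rx\sin\alpha,\;-x\sin\alpha,\;(1-r^2)\,x\cos\alpha,\;1-r^2\Big). \tag{A.7}
$$

The eigenvalues of $\hat\Gamma$ are at least $\Gamma_L>0$, so $n$ and $\mathbf P$ vanish at late times. Integrating Eq. (A.5) gives, for any initial polarization $\mathbf p=\mathbf P(0)/n(0)$,

$$
\epsilon(\mathbf p)=\frac{2\Gamma_L}{\Gamma D}\Big[x\sin\alpha\,(r-p_x)+(1-r^2)(x\cos\alpha\;p_y+p_z)\Big]. \tag{A.8}
$$

Setting $\mathbf p=0$ and $\Gamma_L/\Gamma=1-r$ gives Eq. (2.9). The mass eigenstates have $\mathbf p=\pm(\cos\alpha,\sin\alpha,0)$, for which $\epsilon(\mathbf p)=(1\mp r\cos\alpha)\,\epsilon(0)$, as used in Section 4.
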